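\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ci}{\mathbb{C}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ni}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gota}{\mathfrak{a}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\RRe}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the correspondence between Jordan chains of
Robin operators and of Dirichlet-to-Neumann maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a second-order elliptic operator with bounded measurable complex
coefficients on a bounded Lipschitz domain. Behrndt and ter Elst proved that,
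away from the Dirichlet spectrum, the trace map identifies the Jordan chains of
the Robin realization with boundary operator $B$ with those of
$\lambda\mapsto D(\lambda)-B$, where $D(\lambda)$ is the Dirichlet-to-Neumann
map. We obtain both directions of this theorem at once by iterating the
solution formula for the Dirichlet problem. The proof uses neither the adjoint
problem nor compactness, and $B$ need not be semibounded.
\end{abstract}

\section{Introduction}\label{S1}

Dirichlet-to-Neumann maps turn eigenvalue problems in a domain into equations
on its boundary. For eigenvectors this is a form of the Birman--Schwinger
principle; abstract non-self-adjoint results in this direction can be found in
\cite{BMNW,Beh}. Behrndt and ter Elst showed in \cite[Theorem~4.1]{BE} that the
principle extends to entire Jordan chains. The purpose of this note is to give
a simpler proof of their theorem.

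The idea can be explained for $\cA=-\Delta+V$ with a bounded complex potential
$V$ on a bounded Lipschitz domain. Write $\Tr$ and $\gamma_N$ for the Dirichlet
and Neumann traces, and let $A_D$ and $A_B$ be the realizations of $\cA$ with
the boundary conditions $\Tr f=0$ and $\gamma_Nf=B\Tr f$. Fix
$\lambda_0\in\rho(A_D)$, put $R=(A_D-\lambda_0)^{-1}$ and let $P\varphi$ be the
solution of $\cA f=\lambda_0f$ with trace $\varphi$. The solution formula for
the Dirichlet problem reads
\[
 f=P\Tr f+R(\cA-\lambda_0)f .
\]
Iterate it, first for a solution of $\cA f=\lambda f$, and then for functions
with $(\cA-\lambda_0)f_m=f_{m-1}$, where $f_{-1}=0$. After applying $\gamma_N$
one finds
\[
 D(\lambda)=\sum_{l=0}^\infty(\lambda-\lambda_0)^l\,\gamma_NR^lP
 \qquad\text{and}\qquad
 \gamma_Nf_m=\sum_{l=0}^m\gamma_NR^lP\,\Tr f_{m-l}.
\]
The same operators $\gamma_NR^lP$ occur in both sums. Hence the Robin condition
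for $f_m$ is exactly the $m$-th equation in the definition of a Jordan chain of
$D(\cdot)-B$, and this is the theorem.

The proof in \cite{BE}, which is credited there in part to an argument of
V.A.~Derkach (see also \cite[Section~7.4.4]{DM}), proceeds by duality. A Jordan
chain is paired with solutions of the adjoint equation, a formula involving the
Taylor remainders of $D(\cdot)$ is established by induction using Green's
second identity, and a limit is taken \cite[Lemma~4.5]{BE}. The converse
implication requires a further induction. None of these steps is needed below.
The preliminaries also become shorter, since we use neither Fredholm theory nor
the passage from weak to norm holomorphy. Apart from the trace theorem, the
proof relies only on the Lax--Milgram lemma, the bounded inverse theorem and
the Neumann series.

The ingredients themselves are not new. The solution formula and the resulting
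relation between the solution operators at two spectral points are standard;
see for example \cite[Section~1]{Gre}. The relation also appears in the proof
of \cite[Lemma~3.3]{BE}. In the symmetric case the derivatives of a Weyl
function are expressed through resolvent powers in \cite[Lemma~2.4]{BLL}. The
analogue of the theorem for additive perturbations, where the operator function
is built directly from a resolvent, is \cite[Theorem~4.5]{BEG}. Finally,
Kaashoek and Verduyn Lunel \cite{KV} describe generalized eigenvectors by the
Jordan chains of a characteristic matrix, and \eqref{echain} below is a
counterpart of their description; see \cite{LW} for a recent operator-valued
version. That method constructs a holomorphic equivalence between two block
operator functions and then transports Jordan chains along it. Our contribution
is the observation that, for the theorem of \cite{BE}, comparing the two sums
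above makes both duality and such an equivalence unnecessary.

Section~\ref{S2} contains the two definitions of a Jordan chain. In
Section~\ref{S3} we set up the operators in the full generality of \cite{BE},
solve the Dirichlet problem and expand $D(\cdot)$. The theorem is stated and
proved in Section~\ref{S4}. Section~\ref{S5}, which is not needed for the main
result, treats other boundary spaces.

\section{Jordan chains for operators and operator functions}\label{S2}

All spaces are complex. Let $k\in\Ni_0$ and $\lambda_0\in\Ci$. A
\textbf{Jordan chain} of a linear operator $A$ at $\lambda_0$ is a sequence
$f_0,\ldots,f_k$ in $\dom A$ such that $f_0\neq0$ and
\[
 (A-\lambda_0)f_m=f_{m-1},\qquad m\in\{0,\ldots,k\}.
\]
Here and below $f_{-1}=0$.

Next let $Y_0,Y_1$ be Banach spaces and let $M$ be an $\cL(Y_0,Y_1)$-valued
function which is holomorphic near $\lambda_0$. Following Keldysh \cite{Kel}, a
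\textbf{Jordan chain} of $M$ at $\lambda_0$ is a sequence
$\varphi_0,\ldots,\varphi_k$ in $Y_0$ such that $\varphi_0\neq0$ and
\begin{equation}\label{eKeldysh}
 \sum_{l=0}^m\frac1{l!}M^{(l)}(\lambda_0)\varphi_{m-l}=0,
 \qquad m\in\{0,\ldots,k\}.
\end{equation}

\section{The elliptic operator and its Dirichlet-to-Neumann map}\label{S3}

Fix a bounded Lipschitz domain $\Omega\subset\Ri^d$ and write
$\Gamma=\partial\Omega$. By the trace theorem \cite[Theorems~3.37 and
3.40]{McL}, the map $\Tr\colon H^1(\Omega)\to H^{1/2}(\Gamma)$ is bounded, has
kernel $H^1_0(\Omega)$ and has a bounded linear right inverse $Z$. We write
$H^{-1}(\Omega)$ and $H^{-1/2}(\Gamma)$ for the antiduals of $H^1_0(\Omega)$
and $H^{1/2}(\Gamma)$, and $\langle\cdot,\cdot\rangle$ for both pairings. As
usual, $L_2(\Omega)$ is continuously embedded in $H^{-1}(\Omega)$.

The coefficients $c_{kl},b_k,c_k,c_0\in L_\infty(\Omega)$ are complex valued,
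and for some $\mu>0$ they satisfy
$\RRe\sum_{k,l=1}^dc_{kl}(x)\xi_k\overline{\xi_l}\geq\mu|\xi|^2$ whenever
$x\in\Omega$ and $\xi\in\Ci^d$. For $f,g\in H^1(\Omega)$ put
\[
 \gota(f,g)=\int_\Omega\Bigl(\,
 \sum_{k,l=1}^dc_{kl}(\partial_lf)\overline{\partial_kg}
 +\sum_{k=1}^d\bigl(c_k(\partial_kf)\overline g+b_kf\,\overline{\partial_kg}\bigr)
 +c_0f\overline g\Bigr).
\]
The formula $\langle\cA f,g\rangle=\gota(f,g)$, with $g\in H^1_0(\Omega)$,
defines a bounded operator $\cA\colon H^1(\Omega)\to H^{-1}(\Omega)$. Young's
inequality, applied to the lower-order terms, gives an $\omega>0$ such that
$\RRe\gota(f,f)+\omega\|f\|_{L_2(\Omega)}^2\geq\frac\mu2\|f\|_{H^1(\Omega)}^2$
for all $f\in H^1(\Omega)$. So by the Lax--Milgram lemma
\begin{equation}\label{eLM}
 \cA+\omega\colon H^1_0(\Omega)\to H^{-1}(\Omega)\quad\text{is an isomorphism.}
\end{equation}

We work in the space
\[
 X=\{f\in H^1(\Omega):\cA f\in L_2(\Omega)\},\qquad
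 \|f\|_X=\|f\|_{H^1(\Omega)}+\|\cA f\|_{L_2(\Omega)},
\]
which is complete because $\cA\colon H^1(\Omega)\to H^{-1}(\Omega)$ is
continuous. The \textbf{co-normal derivative} of $f\in X$ is defined by
\begin{equation}\label{econormal}
 \langle\gamma_Nf,\Tr g\rangle=\gota(f,g)-(\cA f,g)_{L_2(\Omega)},
 \qquad g\in H^1(\Omega).
\end{equation}
The right hand side vanishes for $g\in H^1_0(\Omega)$, so it depends on $g$
only through $\Tr g$. Taking $g=Z\varphi$ shows that
$\gamma_N\in\cL(X,H^{-1/2}(\Gamma))$.

Let $B\in\cL(H^{1/2}(\Gamma),H^{-1/2}(\Gamma))$. The \textbf{Dirichlet
realization} $A_D$ and the \textbf{Robin realization} $A_B$ are the operators
in $L_2(\Omega)$ obtained by restricting $\cA$ to
\[
 \dom A_D=\{f\in X:\Tr f=0\},\qquad
 \dom A_B=\{f\in X:\gamma_Nf=B\Tr f\}.
\]
By \eqref{eLM} the operator $A_D+\omega$ has a bounded inverse on
$L_2(\Omega)$. Thus $A_D$ is closed and $\rho(A_D)$ is open and non-empty.

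\begin{remark}
These are the operators studied in \cite{BE}, where they are introduced through
forms. For $A_D$ this is immediate from the definition of $\cA$. For $A_B$, let
$f\in H^1(\Omega)$ and $h\in L_2(\Omega)$. Testing first with
$g\in H^1_0(\Omega)$ and then using \eqref{econormal}, one sees that
$\gota(f,g)-\langle B\Tr f,\Tr g\rangle=(h,g)_{L_2(\Omega)}$ for all
$g\in H^1(\Omega)$ if and only if $\cA f=h$ and $\gamma_Nf=B\Tr f$. In
\cite{BE} it is also assumed that
$\RRe\langle B\varphi,\varphi\rangle\leq\eta\|\varphi\|_{L_2(\Gamma)}^2$ for
some $\eta>0$, which makes $A_B$ m-sectorial. We do not need this assumption.
\end{remark}

\begin{lemma}\label{lsolve}
If $\lambda\in\rho(A_D)$, then $f\mapsto((\cA-\lambda)f,\Tr f)$ is an
isomorphism from $X$ onto $L_2(\Omega)\times H^{1/2}(\Gamma)$.
\end{lemma}

\begin{proof}
The map is bounded and its kernel is $\ker(A_D-\lambda)=\{0\}$. Let
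$h\in L_2(\Omega)$ and $\varphi\in H^{1/2}(\Gamma)$. By \eqref{eLM} there is a
$v\in H^1_0(\Omega)$ with $(\cA+\omega)v=(\cA+\omega)Z\varphi$. Then
$u=Z\varphi-v$ has trace $\varphi$, and $u\in X$ since $\cA u=-\omega u$. Hence
$u+(A_D-\lambda)^{-1}\bigl(h-(\cA-\lambda)u\bigr)$ is mapped to $(h,\varphi)$.
Now apply the bounded inverse theorem.
\end{proof}

Every $f\in H^1(\Omega)$ with $(\cA-\lambda)f\in L_2(\Omega)$ lies in $X$, so
the lemma also gives unique solvability in $H^1(\Omega)$. For
$\lambda\in\rho(A_D)$ the \textbf{Dirichlet-to-Neumann map}
$D(\lambda)\in\cL(H^{1/2}(\Gamma),H^{-1/2}(\Gamma))$ is given by
$D(\lambda)\varphi=\gamma_Nf$, where $f\in X$ solves $\cA f=\lambda f$ and
$\Tr f=\varphi$.

From now on fix $\lambda_0\in\rho(A_D)$. Write the inverse of the isomorphism
at $\lambda_0$ as $(h,\varphi)\mapsto Rh+P\varphi$, with
$R\in\cL(L_2(\Omega),X)$ and $P\in\cL(H^{1/2}(\Gamma),X)$. Thus
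\begin{equation}\label{ekey}
 f=P\Tr f+R(\cA-\lambda_0)f,\qquad f\in X.
\end{equation}
Since $X$ is continuously embedded in $L_2(\Omega)$, we may also regard $R$ as
an element of $\cL(X)$.

\begin{lemma}\label{ltaylor}
The function $D$ is holomorphic on $\rho(A_D)$ in the operator norm, and
$\frac1{l!}D^{(l)}(\lambda_0)=\gamma_NR^lP$ for all $l\in\Ni_0$.
\end{lemma}

\begin{proof}
Let $\lambda\in\rho(A_D)$ with $|\lambda-\lambda_0|\,\|R\|_{\cL(X)}<1$. If
$\cA f=\lambda f$ and $\Tr f=\varphi$, then \eqref{ekey} reads
$f=P\varphi+(\lambda-\lambda_0)Rf$. Therefore
\begin{equation}\label{eseries}
 D(\lambda)=\gamma_N\bigl(I-(\lambda-\lambda_0)R\bigr)^{-1}P
 =\sum_{l=0}^\infty(\lambda-\lambda_0)^l\,\gamma_NR^lP,
\end{equation}
with convergence in the operator norm. As $\lambda_0\in\rho(A_D)$ was
arbitrary, both claims follow.
\end{proof}

\section{Jordan chains of the Robin operator}\label{S4}

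We keep the setting of Section~\ref{S3}. The following is
\cite[Theorem~4.1]{BE}, without the semiboundedness assumption on $B$.

\begin{theorem}[Behrndt and ter Elst]\label{tmain}
Suppose that $B\in\cL(H^{1/2}(\Gamma),H^{-1/2}(\Gamma))$ and
$\lambda_0\in\rho(A_D)$. Put $M(\lambda)=D(\lambda)-B$ for
$\lambda\in\rho(A_D)$.
\begin{enumerate}
\item[\rm(a)] If $f_0,\ldots,f_k$ is a Jordan chain of $A_B$ at $\lambda_0$,
then $\Tr f_0,\ldots,\Tr f_k$ is a Jordan chain of $M$ at $\lambda_0$.
\item[\rm(b)] If $\varphi_0,\ldots,\varphi_k$ is a Jordan chain of $M$ at
$\lambda_0$, then the functions $f_0,\ldots,f_k\in H^1(\Omega)$ which are
determined successively by
\[
 (\cA-\lambda_0)f_m=f_{m-1},\qquad\Tr f_m=\varphi_m,
\]
form a Jordan chain of $A_B$ at $\lambda_0$.
\end{enumerate}
\end{theorem}

The functions in (b) exist and are unique by Lemma~\ref{lsolve}. In particular
the constructions in (a) and (b) are inverse to each other. The case $k=0$ is
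the Birman--Schwinger principle.

Both parts come from one identity, in which no boundary condition is imposed on
the functions $f_m$.

\begin{lemma}\label{lmain}
Let $f_0,\ldots,f_k\in X$ satisfy $(\cA-\lambda_0)f_m=f_{m-1}$ for all
$m\in\{0,\ldots,k\}$, and put $\varphi_m=\Tr f_m$. Then
\begin{equation}\label{emain}
 \gamma_Nf_m-B\Tr f_m=\sum_{l=0}^m\frac1{l!}M^{(l)}(\lambda_0)\varphi_{m-l},
 \qquad m\in\{0,\ldots,k\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ekey} we have $f_m=P\varphi_m+Rf_{m-1}$. Since $f_{-1}=0$, iteration
gives
\begin{equation}\label{echain}
 f_m=\sum_{l=0}^mR^lP\varphi_{m-l}.
\end{equation}
Apply $\gamma_N$, use Lemma~\ref{ltaylor} and subtract $B\varphi_m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tmain}]
In both (a) and (b) the functions $f_m$ satisfy the hypothesis of
Lemma~\ref{lmain}. The left hand side of \eqref{emain} vanishes if and only if
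$f_m\in\dom A_B$. So $f_0,\ldots,f_k$ all belong to $\dom A_B$ if and only if
their traces $\varphi_0,\ldots,\varphi_k$ satisfy \eqref{eKeldysh}, and in that
case $(A_B-\lambda_0)f_m=f_{m-1}$ for all $m$. Finally, $f_0=P\varphi_0$ and
$\varphi_0=\Tr f_0$, so $f_0\neq0$ if and only if $\varphi_0\neq0$.
\end{proof}

\section{Variations}\label{S5}

Two versions of the theorem with smoother boundary spaces are given in
\cite[Section~5]{BE}. The argument above handles them together.

\begin{proposition}\label{pvar}
Let $Y_0$ and $Y_1$ be Banach spaces which are continuously embedded in
$H^{1/2}(\Gamma)$ and $H^{-1/2}(\Gamma)$, respectively. Put
$X_0=\{f\in X:\Tr f\in Y_0\}$ and assume that $\gamma_N(X_0)\subset Y_1$. For
$B\in\cL(Y_0,Y_1)$ let $A_B$ be the restriction of $\cA$ to
$\{f\in X_0:\gamma_Nf=B\Tr f\}$. Then $M(\lambda)=D(\lambda)|_{Y_0}-B$ defines
a holomorphic function from $\rho(A_D)$ into $\cL(Y_0,Y_1)$, and statements
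{\rm(a)} and {\rm(b)} of Theorem~\ref{tmain} hold for $A_B$ and $M$.
\end{proposition}

\begin{proof}
The space $X_0$ is complete for the norm $\|f\|_X+\|\Tr f\|_{Y_0}$, and
$\gamma_N\in\cL(X_0,Y_1)$ by the closed graph theorem. From $\Tr P=I$ and
$\Tr R=0$ we get $P\in\cL(Y_0,X_0)$ and $R\in\cL(X_0)$. Hence \eqref{eseries}
converges in $\cL(Y_0,Y_1)$ for $\lambda$ near $\lambda_0$, and
Lemma~\ref{ltaylor} holds in this space. In both (a) and (b) the functions
$f_m$ lie in $X_0$, so the two proofs in Section~\ref{S4} apply with $X_0$ in
place of $X$.
\end{proof}

\subsection{Domains of class $C^2$}

Assume that $\Omega$ is of class $C^2$, that $c_{kl}\in C^1(\overline\Omega)$
and that $b_k=0$. Then $H^2(\Omega)\subset X$. Moreover,
$\Tr H^2(\Omega)=H^{3/2}(\Gamma)$ by \cite[Theorem~1.5.1.2]{Gri}, and
$\dom A_D\subset H^2(\Omega)$ by elliptic regularity \cite[Theorems~4.16 and
4.18]{McL}, applied to the principal part of $\cA$. The choice
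$Y_0=H^{3/2}(\Gamma)$ therefore gives $X_0=H^2(\Omega)$. For $f\in H^2(\Omega)$
the divergence theorem yields
$\gamma_Nf=\sum_{k,l}\nu_k\Tr(c_{kl}\partial_lf)\in H^{1/2}(\Gamma)$, where
$\nu$ is the outward unit normal. So Proposition~\ref{pvar} applies with
$Y_1=H^{1/2}(\Gamma)$; compare \cite[Theorem~5.3]{BE}.

\subsection{Real symmetric principal coefficients}

Let $\Omega$ again be Lipschitz, and assume that the $c_{kl}=c_{lk}$ are real
and Lipschitz continuous and that $b_k=c_k=0$ for $k\in\{1,\ldots,d\}$. By
\cite[Theorem~4.24]{McL}, a function $f\in X$ satisfies $\Tr f\in H^1(\Gamma)$
if and only if $\gamma_Nf\in L_2(\Gamma)$. So Proposition~\ref{pvar} applies
with $Y_0=H^1(\Gamma)$ and $Y_1=L_2(\Gamma)$; compare \cite[Theorem~5.6]{BE}.

\begin{thebibliography}{BMNW}

\bibitem[Beh]{Beh}
J.~Behrndt, Boundary value problems for adjoint pairs of operators.
arXiv:2312.08955.

\bibitem[BE]{BE}
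J.~Behrndt and A.F.M.~ter Elst, Jordan chains of elliptic partial differential
operators and Dirichlet-to-Neumann maps. \emph{J. Spectr. Theory} \textbf{11}
(2021), 1081--1105. Statements are numbered as in arXiv:1905.12041 (May 2019).

\bibitem[BEG]{BEG}
J.~Behrndt, A.F.M.~ter Elst and F.~Gesztesy, The generalized Birman--Schwinger
principle. \emph{Trans. Amer. Math. Soc.} \textbf{375} (2022), 799--845.
arXiv:2005.01195.

\bibitem[BLL]{BLL}
J.~Behrndt, M.~Langer and V.~Lotoreichik, Trace formulae and singular values of
resolvent power differences of self-adjoint elliptic operators.
\emph{J. London Math. Soc.} \textbf{88} (2013), 319--337. arXiv:1301.5780.

\bibitem[BMNW]{BMNW}
B.M.~Brown, M.~Marletta, S.~Naboko and I.~Wood, Boundary triplets and
$M$-functions for non-selfadjoint operators, with applications to elliptic PDEs
and block operator matrices. \emph{J. London Math. Soc.} \textbf{77} (2008),
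700--718.

\bibitem[DM]{DM}
V.A.~Derkach and M.M.~Malamud, \emph{Extension theory of symmetric operators
and boundary value problems}. Institute of Mathematics of the NAS of Ukraine,
Kyiv, 2017.

\bibitem[Gre]{Gre}
G.~Greiner, Perturbing the boundary conditions of a generator.
\emph{Houston J. Math.} \textbf{13} (1987), 213--229.

\bibitem[Gri]{Gri}
P.~Grisvard, \emph{Elliptic problems in nonsmooth domains}. Pitman, Boston,
1985.

\bibitem[KV]{KV}
M.A.~Kaashoek and S.M.~Verduyn Lunel, Characteristic matrices and spectral
properties of evolutionary systems. \emph{Trans. Amer. Math. Soc.}
\textbf{334} (1992), 479--517.

\bibitem[Kel]{Kel}
M.V.~Keldysh, On the characteristic values and characteristic functions of
certain classes of non-self-adjoint equations. \emph{Dokl. Akad. Nauk SSSR}
\textbf{77} (1951), 11--14.

\bibitem[LW]{LW}
B.~Lentjes and B.A.J.~de Wolff, Characteristic operators and spectral
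properties of periodic evolutionary systems. arXiv:2603.21711.

\bibitem[McL]{McL}
W.~McLean, \emph{Strongly elliptic systems and boundary integral equations}.
Cambridge University Press, Cambridge, 2000.

\end{thebibliography}

\end{document}
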